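# Cut points of Julia sets: a pressure gap for rational maps and a dimension gap in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a rational map whose Julia set $J$ is neither an arc nor a Jordan curve. We prove a pressure gap for the set $B$ of local cut points of $J$. In particular, $B$ is null for the measure of maximal entropy, and for every ergodic positive-entropy equilibrium state of a Hölder or geometric potential. Nothing is assumed about connectivity, local connectivity or critical orbits. If $f$ is a topological Collet–Eckmann map, we also prove that $\dim_H B<\dim_H J$.

## 1. Introduction

Throughout, $f$ is a rational map of degree $d\ge2$ with Julia set $J$. Distances and derivatives are spherical, and $D(y,r)$ denotes an open disc.

### Previous results

Suppose that $f$ is a polynomial and $J$ is connected. A point is *biaccessible* if two external rays land at it.

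- Zakeri [Za] proved that, for quadratic $f$ with locally connected $J$, the biaccessible points have Brolin measure zero unless $f(z)=z^2-2$.
- Smirnov [S1] and Zdunik [Zd] proved this in every degree and without local connectivity. The only exception is that $J$ is a segment.
- Meerkamp and Schleicher [MS] proved the strongest general result I know of. Unless $J$ is a segment, the external *angles* of biaccessible points form a set of Hausdorff dimension less than $1$.
- Bruin and Schleicher [BS] estimated this dimension for quadratic maps. Gao [G] proved that it depends continuously on $f$, so that, multiplied by $\log d$, it extends Thurston's core entropy.

These results concern polynomials, and they measure size through external angles, that is, through the measure of maximal entropy. Bruin and Schleicher remark that they know of no direct relation to the dimension of the set of biaccessible *points*.

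### New results

For a round disc $D$, let $B(D)$ be the set of $x\in J\cap D$ for which
$$J\cap\overline D=L\cup R,\qquad L\cap R=\{x\},$$
where $L$ and $R$ are compact and each contains a continuum joining $x$ to $\partial D$. We call these two continua the *arms* of $x$. The set of **local cut points** is $B=\bigcup_D B(D)$.

If $J$ is connected, then $B$ contains every cut point of $J$. In particular, for a polynomial it contains every biaccessible point.

An *ergodic measure* will mean an ergodic $f$-invariant Borel probability measure $\nu$ on $J$. Its entropy is $h(\nu)$, and $\chi(\nu)=\int\log|f'|\,d\nu$. A *potential* is a function
$$\psi=\varphi-t\log|f'|,\qquad \varphi:J\to\mathbb R\text{ Hölder continuous},\quad t\in\mathbb R.$$
Its pressure is the finite number
$$P(\psi)=\sup\Big\{h(\nu)+\int\psi\,d\nu:\ \nu\text{ ergodic},\ \chi(\nu)>0\Big\}.$$

**Theorem 1 (pressure gap).** *Suppose that $J$ is neither an arc nor a Jordan curve. For every potential $\psi$ and every $h_0>0$ there is $\eta>0$ such that $B$ is $\nu$-null for every ergodic measure $\nu$ with*
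$$h(\nu)\ge h_0\qquad\text{and}\qquad h(\nu)+\int\psi\,d\nu>P(\psi)-\eta .$$

**Corollary.** *Suppose that $J$ is neither an arc nor a Jordan curve.*

*(a) $B$ is null for every ergodic equilibrium state of positive entropy, for every potential. This includes the measure of maximal entropy, and the equilibrium state of every Hölder $\varphi$ whose topological pressure exceeds $\sup\varphi$.*

*(b) The entropies of the ergodic measures for which $B$ is not null are bounded away from $\log d$.*

For (a), take $h_0=h(\nu)$. For (b), take $\psi=0$ and $h_0=\frac12\log d$.

The map $f$ is *topological Collet–Eckmann* (TCE) if there are $A,r_1>0$ and $\lambda>1$ such that, for all $y\in J$ and $n\geq0$, every component of $f^{-n}(D(y,r_1))$ has diameter at most $A\lambda^{-n}$. This is one of the equivalent definitions in [PRS]. The class contains all hyperbolic, subhyperbolic and Collet–Eckmann maps.

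**Theorem 2 (dimension gap in the plane).** *If $f$ is TCE and $J$ is neither an arc nor a Jordan curve, then*
$$\dim_H B<\dim_H J.$$

A polynomial Julia set that is an arc is a segment (see [MS, Lemma 3.2]), and a Jordan curve has no biaccessible points. So for every TCE polynomial whose Julia set is connected and is not a segment, **the biaccessible points have smaller Hausdorff dimension than the Julia set**. This applies to $z^2+c$ for almost every $c$ with respect to harmonic measure on the boundary of the Mandelbrot set, since these maps are Collet–Eckmann [GS, S2].

**Remarks.**

1. The exceptions are necessary: if $J$ is an arc or a Jordan curve, $B$ omits at most two points of $J$. Positive entropy is also necessary. For $z^2-3/4$, the Dirac mass at the biaccessible parabolic fixed point has $h-2\chi=0\ge P(-2\log|f'|)$.

2. Part (a) of the Corollary contains the theorems of Zakeri, Smirnov and Zdunik. Part (b) extends the theorem of [MS], in its entropy form, to rational maps. Indeed, by [G, §1.2], the dimension of the biaccessible angles is approximated by compact sets $\Theta$ of such angles that are invariant under an iterate of $\theta\mapsto d\theta$. Each $\Theta$ yields an ergodic measure of entropy $(\log d)\dim_H\Theta$. The landing map does not lower entropy, because away from critical points it separates the $d$ preimages of an angle. This remark is not used below.

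3. For postcritically finite polynomials, biaccessible points eventually fall into the Hubbard tree, and such gaps are within reach of standard methods. Those methods fail when a critical orbit is dense in $J$, which both theorems allow. I do not know whether TCE can be dropped from Theorem 2.

### Method and credits

Section 2 shows that, when $B$ is uncountable, each $B(D)$ misses a disc centred on $J$, which we call a *hole*. Section 3 shows that all but very few backward orbits have many times at which a disc of fixed size pulls back univalently. Section 4 inserts visits to the hole at these times and deduces the gap.

Lemma 3 is Whyburn's theorem [W]; we prove it because $J$ may be disconnected. The good times of Section 3 are a version of Alves's hyperbolic times. Counting inverse branches by critical points and by area goes back to Lyubich and to Freire, Lopes and Mañé. Pulling back holes at a positive proportion of times is an idea of Przytycki and Rohde [PR]. The insertion argument is modelled on the classical proof that forbidding a word lowers entropy.

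### Results used

A point has *order at most two* if it has arbitrarily small open neighbourhoods with at most two boundary points.

**(F1) Continua** [N].

- If a continuum $C$ contains a point $x$ of an open set $U$ and $C\not\subset U$, then $C\cap\overline U$ contains a continuum joining $x$ to $\partial U$ (boundary bumping).
- If a continuum is the union of two compact sets with exactly one common point, then both sets are continua.
- A nondegenerate metric continuum all of whose points have order at most two is an arc or a Jordan curve.
- Connected open subsets of a locally connected continuum are arcwise connected.

**(F2) Basic dynamics** [Be]. The set $J$ is perfect. Each nonempty open subset of $J$ is mapped onto $J$ by some iterate. An orbit in the Fatou set can accumulate on $J$ only at one of the finitely many parabolic cycles. On a disc that meets $J$ and misses the closure of the postcritical set, the inverse branches of $f^k$ form a normal family whose limits as $k\to\infty$ are constant.

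**(F3) Koebe distortion.** There are $r_0\in(0,1)$ and $K\ge1$ such that every inverse branch $g$ of an iterate on a disc $D(y,r)$, $r\le r_0$, satisfies $|g'(z)|\le K|g'(z')|$ for $z,z'\in\overline{D(y,r/2)}$. This holds in the spherical metric because, for small $r_0$, the map $g$ omits one of two fixed cycles of period at least $3$.

**(F4) Tan–Yin** [TY]. If $J$ is connected and every critical point in $J$ is preperiodic, then $J$ is locally connected.

**(F5) Ergodic theory** [PU, Chapters 2 and 11]. Let $\nu$ be ergodic.

- Ruelle's inequality gives $h(\nu)\le\max(0,2\chi(\nu))$.
- If $\chi(\nu)>0$, then $\dim_H\nu=h(\nu)/\chi(\nu)$ (Mañé).
- If $\chi(\nu)>0$, then Rokhlin's formula $\int I\,d\nu=h(\nu)$ holds. Here $I$ is the logarithm of the Jacobian of $f$ with respect to $\nu$. Writing $S_n$ for Birkhoff sums, it satisfies, for Borel sets $E$,
$$\nu(E)=\int\sum_{x\in E\cap f^{-n}(y)}e^{-S_nI(x)}\,d\nu(y).\tag{1}$$

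## 2. Holes

By boundary bumping, the decomposition witnessing $x\in B(D')$ restricts to any Jordan domain that contains $x$ and has closure in $D'$. Hence $B$ is the union of the sets $B(D)$ over a countable basis of discs. Since $J$ is completely invariant, we also get the following. If $g$ is an inverse branch of an iterate defined near $\overline D$, then
$$g(\overline D)\subset D',\quad z\in D,\quad g(z)\in B(D')\quad\Longrightarrow\quad z\in B(D).\tag{2}$$

**Lemma 3.** *All but countably many points of $B$ have order at most two in $J$.*

*Proof.* Fix $D$, and choose $L_x,R_x$ for each $x\in B(D)$. The set $L_x\cap\partial D$ is open and closed in the compact metric space $J\cap\partial D$, so it has only countably many possible values. It suffices to treat the set $E$ of points $x$ for which it has a given value $T$.

For distinct $x,y\in E$, write $y\prec x$ if $y\in L_x$ and $x\in R_y$. Suppose $y\in L_x$. The arm of $x$ in $R_x$ misses $y$ and meets $\partial D\setminus T$, so it lies in $R_y$. Thus $y\prec x$. Symmetrically, $y\in R_x$ implies $x\prec y$. So any two distinct points of $E$ are comparable.

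Give $E$ the totally bounded metric $d_H(L_x,L_y)+d_H(R_x,R_y)$, where $d_H$ is Hausdorff distance. The points $x$ having no $y\prec x$ within distance $1/k$ form a $1/k$-separated set, which is therefore finite. The same holds with $\succ$. So, outside a countable set, each $x\in E$ has points $y\prec x\prec z$ arbitrarily close to it in this metric.

For such points put $Q=(J\cap\overline D)\setminus(L_y\cup R_z)$. Then $x\in Q$ and $\overline Q\subset R_y\cap L_z$. The last set shrinks to $R_x\cap L_x=\{x\}$ as $y,z\to x$. So $Q$ is eventually a small open neighbourhood of $x$ in $J$, with boundary contained in $\{y,z\}$. ∎

**Proposition 4.** *If $B$ is uncountable and $J$ is neither an arc nor a Jordan curve, then every $B(D)$ is nowhere dense in $J$.*

*Proof.* Suppose that $B$ is uncountable and that $B(D)$ is dense in a nonempty open subset $O\subset J\cap D$ of $J$. We show that $J$ is an arc or a Jordan curve. Interiors and boundaries of subsets of $J$ are taken in $J$.

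**Step 1: a piece of $J$ that maps monotonically onto an interval.** By Lemma 3, some point of order at most two lies outside the critical orbits. Its iterated preimages also have order at most two, so such points are dense in $J$. Choose a nonempty open $Q$ with at most two boundary points and with $X:=\overline Q\subset O$.

The set $S=B(D)\cap Q$ is dense in $X$. Each arm of a point $s\in S$ contains a continuum in $X$ joining $s$ to $\partial Q$, and these two continua meet only at $s$. Therefore $\partial Q=\{a,b\}$ with $a\neq b$. Also, all of $S$ lies in the component of $a$ in $X$, so $X$ is a continuum. Restricting to $X$ and using (F1), we can write
$$X=L_s\cup R_s,\qquad L_s\cap R_s=\{s\},$$
with continua $L_s\ni a$ and $R_s\ni b$.

Write $s<s'$ if $L_s\cap R_{s'}=\emptyset$. Let $s\ne s'$. If $s\in L_{s'}$, then $R_{s'}$ is connected, misses $s$ and contains $b$, so $s<s'$. Likewise, $s\in R_{s'}$ gives $s'<s$. Thus $<$ is a linear order on $S$.

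For $s<s'$, the open sets $X\setminus(L_s\cup R_{s'})$, $X\setminus L_s$ and $X\setminus R_s$ are nonempty. So a countable dense subset of $S$ is densely ordered and has no first or last element. Index it increasingly as $(s_q)$, $q\in\mathbb Q\cap(0,1)$, and define
$$\pi(x)=\inf\{q:x\in L_{s_q}\},\qquad\inf\emptyset=1.$$
The map $\pi:X\to[0,1]$ is continuous, because
$$\{\pi<t\}=\bigcup_{q<t}(X\setminus R_{s_q}),\qquad\{\pi>t\}=\bigcup_{q>t}(X\setminus L_{s_q}).$$
It satisfies $\pi(a)=0$, $\pi(b)=1$ and $\pi(s_q)=q$. The set $U=\pi^{-1}((0,1))$ is open in $J$.

For $0<t<1$, the set
$$F_t=\pi^{-1}(t)=\bigcap_{q<t<q'}R_{s_q}\cap L_{s_{q'}}$$
is a nested intersection of continua, by (F1), and so is a continuum. It follows that preimages of subintervals of $(0,1)$ are connected. Each $F_t$ contains at most one $s_q$, so it is nowhere dense.

A continuum $C\subset X$ must contain $s_q$ whenever $q$ is interior to $\pi(C)$. Since the $s_q$ are dense,
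$$C\supset\pi^{-1}(\operatorname{int}\pi(C)).\tag{3}$$

**Step 2: a quotient of $J$.** Call a continuum in $J$ *thin* if it is nowhere dense. By boundary bumping and (3), every continuum in $J$ that strictly contains $F_t$ has interior. So $F_t$ is a maximal thin continuum.

The map $f|_J$ is open, and it is a local homeomorphism off a finite set. By Baire's theorem, images and preimages of nowhere dense compact sets are therefore nowhere dense. If $C\supset f^m(F_t)$ is thin, then the component of $f^{-m}(C)$ containing $F_t$ is thin, so it equals $F_t$. This component maps onto $C$. Hence $f^m(F_t)$ is also a maximal thin continuum.

Fix $n$ with $f^n(\pi^{-1}[\frac13,\frac23])=J$. Distinct maximal thin continua are disjoint, so they partition $J$. Call them *fibres*. Each fibre equals $f^n(F_t)$ for some $t\in[\frac13,\frac23]$, and $f$ maps fibres onto fibres.

The relation of lying in the same fibre is closed, since it is the image under $f^n\times f^n$ of the compact set $\{(x,x'):\pi(x)=\pi(x')\in[\frac13,\frac23]\}$. So the quotient $G$ is a nondegenerate metrizable continuum. Let $p:J\to G$ be the projection. The induced map $\bar f:G\to G$ is continuous, open and at most $d$-to-one. Each nonempty open subset of $G$ is mapped onto $G$ by an iterate of $\bar f$.

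The open set $p(U)$ is homeomorphic to $(0,1)$, and $\bar f^n(p(U))=G$. The image under $\bar f^n$ of a small open interval in $p(U)$ is a small open set with at most two boundary points. By (F1), **$G$ is an arc or a Jordan curve**. It remains to show that every fibre is a point.

**Step 3: one-point fibres are dense.** Take $x\in U$ of order at most two, say $x\in F_t$. Let $A^+$ be the set of points of $F_t$ in the closure of $\pi^{-1}((t,t+\epsilon))$, and define $A^-$ similarly using $(t-\epsilon,t)$. These compact sets do not depend on $\epsilon$. They cover $F_t$, because $F_t$ is nowhere dense.

Suppose $x\in A^+$, and let $Q'$ be a small open neighbourhood of $x$ with finite boundary. For small $\epsilon$, the connected set $\pi^{-1}((t,t+\epsilon))$ meets $Q'$ and misses $\partial Q'$, so it lies in $Q'$. Hence $A^+=\{x\}$. The same argument applies to $A^-$. Thus $F_t\setminus\{x\}$ is closed, and so $F_t=\{x\}$. The iterated preimages of $x$ are then one-point fibres, and they are dense.

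This has the following consequence.

$(*)$ *If $\bar f$ is injective on an open set $W\subset G$, then $f$ is injective on $p^{-1}(W)$ and has no critical point there.*

Otherwise, every point of some nonempty open subset of $J$ would have two preimages in $p^{-1}(W)$. Choose this point to be a one-point fibre. Its two preimages are distinct fibres with the same image, a contradiction.

**Step 4: the critical points in $J$ are preperiodic.** A continuous open map from an open interval to $\mathbb R$ is strictly monotone. So if $G$ is a Jordan curve, then $\bar f$ is locally injective, and by $(*)$ there is no critical point in $J$.

Now let $G=[0,1]$. Since $\bar f$ is finite-to-one, it maps a small neighbourhood of an endpoint to one side of the image of that endpoint. Since $\bar f$ is open, it must map endpoints to endpoints. It is locally injective at each interior point whose image is interior. By $(*)$, all critical values in $J$ therefore lie in the forward invariant set $p^{-1}\{0,1\}$.

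It suffices to show that the two end fibres are points. Each endpoint is mapped to an endpoint fixed by $\bar f^2$. After replacing $f$ by $f^2$ and reversing $G$ if necessary, we may assume that $\bar f(0)=0$, and we need only show that $F=p^{-1}(0)$ is a point.

Choose $\epsilon>0$ so that $\bar f$ is strictly increasing on $[0,2\epsilon]$. We have $\bar f(u)>u$ on $(0,2\epsilon]$, since otherwise $[0,u]$ would be forward invariant. By $(*)$, $f$ is injective on a neighbourhood in the sphere of the compact set $p^{-1}[0,\epsilon]$. Its inverse $g$ is holomorphic on the $\delta$-neighbourhood of $Y=p^{-1}[0,\bar f(\epsilon)]$ for some $\delta>0$, and $g(Y)\subset Y$.

Take $u_0\in(0,\epsilon)$, and define $u_{k+1}\in(0,\epsilon)$ by $\bar f(u_{k+1})=u_k$. Then $u_k\downarrow0$. The continua $Q_k=p^{-1}[u_{k+1},u_k]$ satisfy $Q_k=g^k(Q_0)$. For small $u_0$, the set $Q_0$ contains no parabolic periodic point. It also misses the end fibres, so by (F2) it misses the closure of the postcritical set.

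By (F2), we can cover $Q_0$ by finitely many discs $D_i$, centred on $Q_0$, such that all components of $f^{-k}(D_i)$, $k\ge0$, have diameter less than $\delta$, and these diameters tend to $0$ as $k\to\infty$. By induction, $g^k$ is defined on $D_i$: its image meets $Y$ and has diameter less than $\delta$, so $g$ can be applied again. Since $Q_k$ is connected,
$$\operatorname{diam}Q_k\le\sum_i\operatorname{diam}g^k(D_i)\longrightarrow0.$$

As $F$ is nowhere dense, each $z\in F$ is a limit of points $z_j\in Q_{k_j}$ with $k_j\to\infty$. The point $f(z_j)$ lies in $Q_{k_j-1}$, which meets $Q_{k_j}$. Hence $f(z)=z$. So $F$ is finite and connected, and is therefore a point.

**Step 5: all fibres are points.** The set $J=f^n(X)$ is connected. By Step 4 and (F4), it is locally connected. Given $t\in(0,1)$, join $F_{t-\epsilon}$ to $F_{t+\epsilon}$ by an arc in $U$. By (3), this arc contains a neighbourhood of $F_t$ in $J$. Thus $F_t$ is a nowhere dense subcontinuum of an arc, hence a point. So all fibres are points, and $p:J\to G$ is a homeomorphism. ∎

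## 3. Few backward orbits have few good times

Fix *parameters* $r\in(0,r_0]$, $\alpha>0$, $C\ge1$ and $\theta>0$. For $x\in J$, write $x_m=f^m(x)$.

Call $m\ge1$ a **good time** for $x$ if, for each $1\le j\le m$, there is a branch $g$ of $f^{-j}$ on $D(x_m,r)$ with
$$g(x_m)=x_{m-j},\qquad|g'(x_m)|\le Ce^{-\alpha j}.$$
Let $Z_n$ be the Borel set of points of $J$ with fewer than $\theta n$ good times in $[1,n]$. Let $Z$ be the set of points that lie in $Z_n$ for all large $n$.

**Lemma 5.** *For every $\varepsilon>0$ there are parameters and an integer $N$ such that*
$$\#\big(Z_n\cap f^{-n}(y)\big)\le e^{\varepsilon n}\qquad\text{for all }y\in J,\ n\ge N.$$

*Proof.* Put $\alpha=\varepsilon/4$. Choose $N$ so large that $\kappa=6d/N$ satisfies
$$(2d^2)^{\kappa n}\sum_{k\le\kappa n}\binom nk\le e^{\varepsilon n/2}\quad\text{for all }n,$$
and put $\theta=1/N$.

Choose $\delta>0$ with two properties. Distinct points of the finite set $\{f^\ell(c):c\text{ critical},\ 0\le\ell\le N\}$ are more than $2\delta$ apart, and critical points outside $J$ are farther than $\delta$ from $J$. Then choose $r\le r_0$ so that, for $0\le\ell\le N$, all components of the $f^\ell$-preimage of any disc of radius $r$ have diameter less than $\delta$. The constant $C$ is chosen below.

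Given $x\in Z_n\cap f^{-n}(y)$, we walk from time $n$ down to time $0$. If the current time $m$ is good, we take a step of length $1$. Given $x_m$, there are at most $d$ choices for $x_{m-1}$. If $m$ is not good, we step to $m-\ell$, where $\ell$ is the least $j$ for which the definition fails. It can fail in two ways.

*Critical step: the branch of $f^{-\ell}$ does not exist.* The branch $g$ of $f^{-(\ell-1)}$ does exist on $\Delta=D(x_m,r)$; it is the identity if $\ell=1$. Since $g(\Delta)$ is simply connected, the component of $f^{-1}(g(\Delta))$ containing $x_{m-\ell}$ contains a critical point $c$. Then $g(\Delta)$ is the component of $f^{-(\ell-1)}(\Delta)$ containing $f(c)$. So $x_m$, $\ell$ and $c$ determine $g$, and hence $x_{m-\ell+1}$. Given $x_m$ and $\ell$, there are thus at most $d(2d-2)$ choices for $x_{m-\ell}$.

*Slow step: the branch $g$ of $f^{-\ell}$ exists, but $|g'(x_m)|>Ce^{-\alpha\ell}$.* Distinct branches have disjoint images. By (F3), each such image has area at least $c_rC^2e^{-2\alpha\ell}$, where $c_r>0$ depends only on $r$ and $K$. Choose $C$ so large that there are fewer than $e^{2\alpha(\ell-N)}$ such branches. In particular, every slow step has length $\ell>N$.

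In total, given $x_m$ and the length $\ell$ of the step, there are at most $2d^2e^{2\alpha\ell}$ choices for $x_{m-\ell}$.

Call a step *short* if it is critical and $\ell\le N$. In a short step, $x_{m-\ell}$ is within $\delta$ of $c$, so $c\in J$. Suppose the next step is also short, with data $\ell',c'$. Then $f^{\ell'}(c')\in D(x_{m-\ell},r)$ is within $2\delta$ of $c$, so $f^{\ell'}(c')=c$. There are at most $2d-2$ critical points, and none in $J$ is periodic. Hence at most $2d-2$ consecutive steps are short.

Every other step starts at a good time or has length greater than $N$. So for $n\ge N$ the walk has at most
$$(2d-1)(\theta n+n/N+1)\le\kappa n$$
steps. Summing over the possible sequences of lengths, the number of points $x$ is at most
$$\sum_{k\le\kappa n}\binom nk(2d^2)^{\kappa n}e^{2\alpha n}\le e^{\varepsilon n}.\qquad∎$$

## 4. Inserting visits to a hole

In this section, $B$ is uncountable and $J$ is neither an arc nor a Jordan curve. Fix arbitrary parameters $(r,\alpha,C,\theta)$ and a potential $\psi=\varphi-t\log|f'|$. Write $P=P(\psi)$.

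Put $\rho=r/4$. Choose a finite set $Y\subset J$ such that the discs $D(y,\rho/4)$, $y\in Y$, cover $J$. For $y\in Y$, write
$$D=D_y=D(y,\rho),\qquad V=D(y,\rho/2).$$
We usually suppress the dependence on $y$. For a branch $g$ of $f^{-n}$, call $|g|=n$ its *length*. Branches that agree on $\overline D$ are identified.

A branch $g$ of length $n\ge1$ on $D(y,2\rho)$ is **tame** if
$$|(f^{n-j}\circ g)'|\le KCe^{-\alpha j}\quad\text{on }\overline D,\qquad1\le j\le n.$$
In that case each $f^{n-j}\circ g$ is also tame, and
$$\operatorname{diam}g(\overline D)\le2\rho KCe^{-\alpha n}.\tag{4}$$
If $m$ is a good time for $x$ and $x_m\in D(y,\rho/4)$, then by (F3) the branch of $f^{-m}$ sending $x_m$ to $x$ is tame.

For any branch $g$ defined near $\overline D$, define its weight by
$$w(g)=\inf_{J\cap\overline D}\exp(S_{|g|}\psi\circ g)=\inf_{J\cap\overline D}|g'|^t\exp(S_{|g|}\varphi\circ g).$$
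If $g_2(\overline D)\subset D$, then $w(g_1\circ g_2)\ge w(g_1)w(g_2)$. By (F3), (4) and the Hölder continuity of $\varphi$, there is $K_1\ge1$ such that
$$\sup_{J\cap\overline D}\exp(S_{|g|}\psi\circ g)\le K_1w(g)\qquad\text{for all tame }g.\tag{5}$$

**Lemma 6.** *Let $\mathcal G$ be a set of branches of length $n$, defined near $\overline D$ and mapping $\overline D$ into $V$. Then $\sum_{g\in\mathcal G}w(g)\le e^{nP}$.*

*Proof.* Assume $\mathcal G\ne\emptyset$. The branches have disjoint images and uniformly contract the hyperbolic metric of $D$. Their limit set lies in $J$, because they map $J\cap\overline D$ into itself. On the limit set, $f^n$ is expanding and is conjugate to a full shift.

Take the Bernoulli measure with probabilities $p_g$ proportional to $w(g)$. Averaging its images under $f^j$, $0\le j<n$, gives an ergodic measure $\nu$ with $\chi(\nu)>0$. Therefore
$$nP\ge n\Big(h(\nu)+\int\psi\,d\nu\Big)\ge\sum_g p_g\big(\log w(g)-\log p_g\big)=\log\sum_g w(g).\qquad∎$$

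By Proposition 4, there is a hole
$$H=D(z,2\sigma)\subset V,\qquad z\in J,\qquad H\cap B(D)=\emptyset.$$
We take the same $\sigma\le\rho/4$ for all $y\in Y$. By (4), there is an integer $M\geq1$ such that $\operatorname{diam}g(\overline D)<\sigma$ for every tame $g$ of length at least $M$.

Let $\mathcal W$ be the set of tame branches $u$ such that
$$M\text{ divides }|u|,\qquad u(\overline D)\subset V,\qquad u(V)\cap B(D)\ne\emptyset.$$
Let $\mathcal W(n,k)$ be the set of $u\in\mathcal W$ of length $n$ that have a factorization $u=g_1\circ\dots\circ g_k$ in which every block $g_i\circ\dots\circ g_j$, $i\le j$, belongs to $\mathcal W$. Merging factors shows that $\mathcal W(n,k)$ decreases as $k$ increases.

**Lemma 7.** *For each $y\in Y$, either the number of tame branches of length $n$ is bounded in $n$, or there is $c>0$ such that*
$$\sum_{u\in\mathcal W(n,k)}w(u)\le K_1k(1+c)^{1-k}e^{nP}\qquad\text{for all }n,k\geq1.$$

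*Proof.* Suppose that the number is unbounded.

*A branch into the hole.* Choose $m$ with $f^m(D(z,\sigma/2))\supset J$. Tame branches of equal length have disjoint images. So there are arbitrarily long tame branches $g$ whose image contains no critical value of $f^m$. Compose such a $g$ with a branch of $f^{-m}$ that sends $g(y)$ into $D(z,\sigma/2)$. If $g$ is long enough, (4) shows that the resulting branch $\beta$ satisfies
$$\beta(\overline D)\subset D(z,\sigma).$$

*Unique decoding.* We write composition as juxtaposition. We claim that, for fixed $s$ and fixed total length, the branch
$$u_0\,\beta\,u_1\,\beta\cdots\beta\,u_s,\qquad u_i\in\mathcal W,\tag{6}$$
determines $u_0,\dots,u_s$. This is clear for $s=0$. For $s\ge1$, suppose that two such expressions agree:
$$u_0\beta F=\tilde u_0\beta\tilde F.$$

Assume that $|u_0|<|\tilde u_0|$, and put $v=f^{|u_0|}\circ\tilde u_0$. This branch is tame and has length at least $M$. Applying $f^{|u_0|}$ to the identity gives $\beta F=v\beta\tilde F$. Thus $v(\overline D)$ meets $D(z,\sigma)$, and so $v(\overline D)\subset H$.

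The maps $u_0v$ and $\tilde u_0$ agree on the open set $\beta\tilde F(D)$, hence on $D$. Since $\tilde u_0\in\mathcal W$, there is $x\in V$ with $u_0(v(x))\in B(D)$. By (2), $v(x)\in B(D)$. This contradicts $v(x)\in H$.

By symmetry, $|u_0|=|\tilde u_0|$. Applying $f^{|u_0|}$ now gives $\beta F=\beta\tilde F$. Hence $F=\tilde F$ and $u_0=\tilde u_0$. The claim follows by induction on $s$.

*Counting.* Fix one factorization of each $u\in\mathcal W(n,k)$, and insert $\beta$ at $s$ of its $k-1$ junctions. The result has the form (6), has length $n+s|\beta|$, and maps $\overline D$ into $V$. By the claim, it determines $u$ and the chosen junctions.

By (5), $w(u)\le K_1^{s+1}\prod_i w(u_i)$. So the new branch has weight at least $K_1^{-s-1}w(\beta)^sw(u)$. Put $c=w(\beta)e^{-|\beta|P}/K_1$. Lemma 6 gives
$$\binom{k-1}{s}c^s\sum_{u\in\mathcal W(n,k)}w(u)\le K_1e^{nP}.$$
Summing over $s=0,\dots,k-1$ proves the lemma. ∎

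**Proposition 8.** *There are $\eta>0$ and families $\mathcal U_n^y$ of tame branches of length $n$, for $y\in Y$ and $n\geq1$, with the following properties.*

*(i) For each $y$, either $\#\mathcal U_n^y$ is bounded in $n$, or $\sum_{u\in\mathcal U^y_n}w(u)\le e^{n(P-\eta)}$ for all large $n$.*

*(ii) Every point of $B\setminus Z$ has an iterate in one of the sets*
$$E^y=\bigcap_{m\ge1}\ \bigcup_{n\ge m}\ \bigcup_{u\in\mathcal U_n^y}u(J\cap\overline{D_y}).$$

*Proof.* Put $\gamma=\theta/(2M\,\#Y)$ and $\mathcal U_n^y=\mathcal W(n,\lceil\gamma n\rceil)$. Lemma 7 gives (i) for any $\eta>0$ that is smaller than each of the finitely many numbers $\gamma\log(1+c)$.

Let $x\in B(D')\setminus Z$. Its good times have upper density at least $\theta$. So there are $y\in Y$ and a set $T$ of good times, of upper density at least $2\gamma$, whose elements are all congruent modulo $M$ and satisfy $x_m\in D(y,\rho/4)$.

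For $m\in T$, let $G_m$ be the tame branch of $f^{-m}$ sending $x_m$ to $x$. By (4), after discarding finitely many elements of $T$ we have $G_m(\overline D)\subset D'$. By (2), $x_m\in B(D)$ for all $m\in T$.

For $m<m'$ in $T$, the branch $f^m\circ G_{m'}$ is tame and has length divisible by $M$. It sends $x_{m'}\in V$ to $x_m\in B(D)\cap D(y,\rho/4)$. The image of $\overline D$ has diameter less than $\sigma\le\rho/4$, so it lies in $V$. Hence this branch belongs to $\mathcal W$.

Write $T=\{m_0<m_1<\cdots\}$. By uniqueness of inverse branches, $f^{m_0}\circ G_{m_k}$ is the composition of the $k$ branches between consecutive times, and each block is again a branch of the type just considered. So it lies in $\mathcal W(n,k)$, where $n=m_k-m_0$. For infinitely many $k$ we have $k\ge\gamma n$. Therefore $x_{m_0}\in E^y$. ∎

## 5. Proof of Theorem 1

An ergodic measure of positive entropy has no atoms, so we may assume that $B$ is uncountable. Take the parameters given by Lemma 5 for $\varepsilon=h_0/2$, and take $\eta$ from Proposition 8.

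Let $\nu$ be as in the theorem. By (F5), $\chi(\nu)>0$, so $\psi$ is integrable. Write $h=h(\nu)$ and $\bar\psi=\int\psi\,d\nu$. Choose $\tau>0$ with
$$\tau<h_0/2,\qquad2\tau<h+\bar\psi-P+\eta.$$
By Birkhoff's theorem and Rokhlin's formula, the sets
$$A_k=\{x:\ S_nI(x)\ge n(h-\tau)\text{ and }S_n\psi(x)\ge n(\bar\psi-\tau)\text{ for all }n\ge k\}$$
exhaust $J$ up to a null set. Fix $k$.

By (1) and Lemma 5, for large $n$,
$$\nu(A_k\cap Z_n)\le e^{n(\varepsilon-h+\tau)}.$$
The right side tends to $0$, so $\nu(A_k\cap Z)=0$.

Now let $u\in\mathcal U_n^y$ with $n\ge k$. Since $f^n$ is injective on $u(\overline D)$, (1) gives
$$\nu\big(A_k\cap u(J\cap\overline D)\big)\le e^{-n(h-\tau)}.\tag{7}$$
If this set is nonempty, then (5) gives $K_1w(u)\ge e^{n(\bar\psi-\tau)}$. So in all cases
$$\nu\big(A_k\cap u(J\cap\overline D)\big)\le K_1w(u)\,e^{-n(h+\bar\psi-2\tau)}.\tag{8}$$

The sum of these measures over $u\in\mathcal U_n^y$ and over $n$ is finite. This follows from (7) in the first case of Proposition 8(i), and from (8) in the second. By the Borel–Cantelli lemma, $\nu(A_k\cap E^y)=0$.

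Letting $k\to\infty$, we get $\nu(Z)=\nu(E^y)=0$. By Proposition 8(ii),
$$B\subset Z\cup\bigcup_{y\in Y}\bigcup_{m\ge0}f^{-m}(E^y).\tag{9}$$
Since $\nu$ is invariant, the right side is null. ∎

## 6. Proof of Theorem 2

Julia sets have positive Hausdorff dimension, so we may assume that $B$ is uncountable. Then $J$ contains a nondegenerate continuum, and $t:=\dim_HJ\ge1$. Put $\psi=-t\log|f'|$. By (F5), every ergodic measure with $\chi>0$ satisfies $h/\chi\le t$. Hence $P(\psi)\le0$.

Let $(r,\alpha,C,\theta)$ be the parameters given by Lemma 5 for $\varepsilon=\frac12\log\lambda$, and call them the *old* parameters. We define $Z_n$ and $Z$, and apply Section 4, using the *new* parameters $(r/2,\alpha,KC,\theta)$.

**The set $Z$.** Choose $r'\le r_1$ so that, for all $\zeta\in J$ and $n\ge0$, every component of $f^{-n}(D(\zeta,r'))$ has diameter less than $r/2$. This is possible by the TCE condition for large $n$, and by compactness for the finitely many remaining $n$. Cover $J$ by finitely many discs $D(\zeta,r')$ with $\zeta\in J$.

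Let $x\in Z_n$. It lies in a component $W$ of $f^{-n}(D(\zeta,r'))$ for one of these discs. Choose $x'\in W$ with $f^n(x')=\zeta$.

Suppose that $m\le n$ is a good time for $x'$ with the old parameters. Let $g$ be the corresponding branch of $f^{-m}$ on $D(x'_m,r)$. We have $f^m(W)\subset D(x'_m,r/2)$. Since $W$ is connected, it lies in the image of $g$, and so $g(x_m)=x$. Also $D(x_m,r/2)\subset D(x'_m,r)$. Applying (F3) to the branches $f^{m-j}\circ g$ shows that $m$ is a good time for $x$ with the new parameters.

Hence $x'$ has fewer than $\theta n$ old good times in $[1,n]$. By Lemma 5, for large $n$ there are at most $e^{\varepsilon n}$ such points $x'$ for each $\zeta$. So $Z_n$ is covered by $O(\lambda^{n/2})$ sets of diameter at most $A\lambda^{-n}$. It follows that $\dim_H\bigcap_{n\geq m}Z_n\le\frac12$ for each $m$, and therefore
$$\dim_HZ\le\tfrac12.$$

**The sets $E^y$.** If $\#\mathcal U_n^y$ is bounded, then $\dim_HE^y=0$ by (4).

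Otherwise, put $\Lambda=\max|f'|>1$ and $m(u)=\inf_{J\cap\overline D}|u'|$. For $u\in\mathcal U_n^y$ we have
$$w(u)=m(u)^t,\qquad m(u)\ge\Lambda^{-n},\qquad\operatorname{diam}u(\overline D)\le2\rho K\,m(u).$$
Let $s=\min\{\frac12,\ \eta/(2\log\Lambda)\}$. By Proposition 8(i) and $P(\psi)\le0$, for large $n$,
$$\sum_{u\in\mathcal U_n^y}\big(\operatorname{diam}u(\overline D)\big)^{t-s}\le(2\rho K)^{t-s}\Lambda^{sn}\sum_{u\in\mathcal U_n^y}w(u)\le(2\rho K)^{t-s}e^{-\eta n/2}.$$
This is summable in $n$, so $\dim_HE^y\le t-s$.

Taking preimages under $f$ does not increase Hausdorff dimension. By (9),
$$\dim_HB\le\max\{\tfrac12,\ t-s\}<t=\dim_HJ.\qquad∎$$
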